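\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}

\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tw}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\begin{center}
\LARGE \textbf{Hilbert Schemes for Regular Algebras Need Not be Projective}
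\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hilbert schemes for prime, strongly noetherian regular algebras are shown to be projective when the algebra has dimension at most three. In every dimension from five on, we give such an algebra, with degree zero part $k\times k$, which has an infinite dimensional Hilbert scheme. We also find a regular algebra for which projectivity of Hilbert schemes is undecidable.
\end{abstract}

We work over an algebraically closed field $k$ of any characteristic. Modules are graded right modules unless we say otherwise.

\section{Introduction}

Let $R$ be a strongly noetherian connected graded algebra satisfying strong $\chi$. Artin and Zhang constructed the Hilbert scheme $\Quot(F,P)$ of quotients of $F\in\proj R$ with Hilbert polynomial $P$, and conjectured that it is projective [AZ2, conjecture~E5.2]. Chan proved this for quantum planes [C1] and, under homological hypotheses, for zero-dimensional quotients [C2, corollary~4.12]. Rains proved projectivity for non-commutative planes, ruled surfaces and their blowups [R, theorem~10.24].

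These results suggest asking if regularity of $R$ is enough. We use the form of AS-regularity which allows $R_0$ to be a product of copies of $k$, as for Calabi-Yau quiver algebras. Our regular algebras are strongly noetherian by definition (see definition~\ref{dreg}).

\begin{thm}\label{tmain}
\begin{enumerate}
\item If $R$ is a prime regular algebra of dimension at most 3, then every Hilbert scheme $\Quot(F,P)$ is projective.
\item For each $d\geq 5$ there is a prime regular algebra $R$ of dimension $d$, generated in degree 1 over $R_0=k\times k$, and a Hilbert polynomial $P$ such that $\Quot(R,P)$ is infinite dimensional.
\end{enumerate}
\end{thm}

Part i) extends the main theorem of [C1] to generators and relations of any degree and to any number of vertices. Part ii) remains true if one fixes a Hilbert polynomial at each vertex separately. The connected algebra $k\oplus R_{>0}$ has the same Hilbert schemes as $R$, so the conjecture fails even when the underlying non-commutative scheme is the $\proj$ of a regular algebra. We do not settle dimension 4, nor the case of regular algebras of higher dimension with $R_0=k$.

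Our second result shows that there is not even an algorithm to tell which Hilbert schemes of a fixed module over a fixed regular algebra are projective.

\begin{thm}\label{tund}
Let $D\subseteq\mathbb{N}$ be recursively enumerable. There are a prime regular algebra $R$, a finitely generated module $F$ and quasi-polynomials $P,P'$ such that $\Quot(F,P+\nu P')$ is infinite dimensional for $\nu\in D$ and empty for $\nu\in\mathbb{N}-D$.
\end{thm}

The examples are built from a pencil of quantum planes. Their point schemes form a genus one fibration with sections whose degrees grow quadratically. This is the phenomenon behind Artin and Van den Bergh's twisted co-ordinate rings of surfaces with GK-dimension five [AV]. We pass from the pencil to an algebra using the tilting bundle $\cO\oplus\cO(1)$, much as in [VdB2].

\section{Preliminaries}

\begin{defn}\label{dreg}
Let $R=\oplus_{t\geq0}R_t$ be a locally finite algebra with $R_0$ a product of copies of $k$. We call $R$ {\em regular of dimension $d$} if the following hold on both sides.
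\begin{enumerate}
\item $R\otimes C$ is noetherian for every commutative noetherian $k$-algebra $C$.
\item $R$ has global dimension $d$ and $\Ext^i_R(R_0,R)=0$ for $i\neq d$.
\item For some $\ell$, $\Ext^d_R(R_0,R)\simeq R_0(\ell)$ as a left and as a right $R_0$-module.
\end{enumerate}
\end{defn}

Such an algebra is AS-regular over $R_0$ in the sense of [MM] and is twisted Calabi-Yau [RR1]. Dualising the resolution of $R_0$ gives
\begin{equation}\label{etor}
\Ext^i_R(R_0,M)\simeq\Tor^R_{d-i}(M,R_0)(\ell).
\end{equation}
If $\mathfrak n$ is a finite dimensional positively graded Lie algebra, then the K\"unneth formula and the PBW filtration show that $R\otimes U(\mathfrak n)$ is regular of dimension $d+\dim\mathfrak n$, and is prime if $R$ is. This includes polynomial extensions.

We write $\pi M$ for the image of a module $M$ in $\proj R$, the category of modules modulo $R_{>0}$-torsion. For $M$ finitely generated, put $h_M(t)=\dim M_t$ and $P_M(t)=\sum(-1)^i\dim H^i(\pi M(t))$. We call $P_M$ the {\em Hilbert polynomial}, although it is in general only a quasi-polynomial.

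\begin{fact}\label{fcoh}
Let $R$ be regular of dimension $d$ and $M$ be finitely generated.
\begin{enumerate}
\item $H^i(\pi M)=0$ for $i\geq d$. If $d=3$, then $H^2(\pi M(t))$ is dual to the space of degree zero maps $M\to R(-t-\ell)$.
\item $P_M$ is a quasi-polynomial and agrees with $h_M$ in large degrees.
\end{enumerate}
\end{fact}

Part i) is local duality, see [MM, section~3]. For ii), let $e_i$ be the primitive idempotents of $R_0$. By [SZ] and [RR2, theorem~1.1], $\dim M_te_i$ is a quasi-polynomial for $t\gg0$. The resolution of $R_0$ gives a linear recurrence expressing the Euler characteristics at the vertices in degree $t$ by those in higher degrees. Hence they agree with these quasi-polynomials for all $t$.

\begin{fact}\label{faz} ([AZ2, theorems~E3.1, E5.1, proposition~E5.10])
Let $R$ be regular and $F$ be finitely generated. Flat quotients of $\pi F$ with Hilbert polynomial $P$ are parametrised by a scheme $\Quot(F,P)$, locally of finite type. It is projective if the $R_{>0}$-torsionfree quotients of $F$ with Hilbert polynomial $P$ have only finitely many Hilbert functions.
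\end{fact}

To apply [AZ2], use the connected algebra $R'=k\oplus R_{>0}$. It has finite codimension in $R$, so it is strongly noetherian and has the same $\proj$, compatibly with base change. By (\ref{etor}), $R$ satisfies $\chi$ on both sides. This and finite cohomological dimension pass to $R'$ [AZ1, section~8]. Thus $R'$ has a balanced dualising complex [VdB1, theorem~6.3] and satisfies strong $\chi$ [AZ2, proposition~C6.10].

We will also need the Sklyanin algebras. These have generators $x_0,x_1,x_2$ and relations
\[ f_i=ax_{i+1}x_{i+2}+bx_{i+2}x_{i+1}+cx_i^2,\qquad i\in\Z/3. \]
View $f_i(p,q)$ as a bilinear form and let $N(p)$ be the $3\times3$ matrix of the linear forms $f_i(p,-)$. Then
\[ \det N(p)=(a^3+b^3+c^3)p_0p_1p_2-abc(p_0^3+p_1^3+p_2^3). \]
Up to sign, the $2\times2$ minors are obtained from $abp_2^2-c^2p_0p_1$ by permuting $a,b,c$ and the $p_i$. They have no common zero in $\PP^2$ unless two of $a,b,c$ vanish or $a^3=b^3=c^3$. Call $(a:b:c)$ {\em good} if the minors have no common zero and $\det N\neq0$. All but finitely many points are good.

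\begin{fact}\label{fskl} ([ATV1, theorems~1 and 6.8], [ATV2, theorem~3.9])
For good $(a:b:c)$, the Sklyanin algebra $A$ is an AS-regular domain of dimension 3 with $\dim A_n=\binom{n+2}{2}$. Its Koszul complex resolves $k$, and the top syzygy is $\sum x_if_i=\sum f_ix_i$. The $f_i$ cut out the graph of an automorphism $\sigma$ of the cubic $E:\det N=0$. Put $L=\cO_E(1)$ and $L_n=L\otimes\sigma^*L\otimes\cdots\otimes(\sigma^{n-1})^*L$. Then $A\to\oplus_nH^0(E,L_n)$ is surjective, with kernel $gA=Ag$ for an element $g$ of degree 3.
\end{fact}

\section{A pencil of quantum planes}

Fix a line $T\simeq\PP^1$ consisting of good points, so that $a,b,c\in H^0(\cO_T(1))$. We write $\cM\tw{j}$ for $\cM\otimes\cO_T(j)$, and keep $\cM(j)$ for the shift in degree of a graded module.

Let $\cA$ be the sheaf of graded $\cO_T$-algebras generated by $\cA_1=\oplus x_i\cO_T(1)$ with relations $f_0,f_1,f_2$. Its fibres $A_\lambda$ are Sklyanin algebras, so each $\cA_n$ is a vector bundle. It is a quotient of a sum of copies of $\cO_T(n)$. The relations span a subbundle $\cO_T(1)^3\subset\cA_1^{\otimes2}$, and $\sum x_if_i$ spans a subbundle $\cO_T(2)\subset\cA_1^{\otimes3}$. The Koszul complex is therefore
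\begin{equation}\label{ekos}
0\to\cA(-3)\tw2\to\cA(-2)\tw1^3\to\cA(-1)\tw1^3\to\cA\to0.
\end{equation}
Checking on fibres, we see that it resolves $\cO_T$, and that the only cohomology of its $\cA$-dual is $\cO_T(-2)$ in cohomological degree 3.

The cubics form a flat family $E\subset T\times\PP^2$. The matrix $N$ has rank 2 everywhere on $E$, as does the corresponding matrix for the other argument of the $f_i$. Hence the $f_i$ define an automorphism $\sigma$ of $E$ over $T$. We define $L,L_n$ as before, and let $\cB_n$ be the direct image of $L_n\tw{n}$ on $T$. There is a natural map of algebras $\cA\to\cB=\oplus\cB_n$.

Let $C$ be a commutative noetherian $k$-algebra, and use a subscript $C$ for base change. We call a quasi-coherent graded $\cA_C$-module {\em coherent} if it is locally finitely generated.

\begin{lemma}\label{lloc}
The ring of sections of $\cA_C$ on each standard affine open subset of $T_C$ is noetherian. If $\cM$ is coherent, then for $n\gg0$ the sheaf $\cM_n$ is globally generated and $H^1(\cM_n)=H^1(\cM_n\tw{-1})=0$.
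\end{lemma}
\textbf{Proof.} For the first statement we restrict to $\spec k[\lambda]\subset T$. The pullbacks of $L$ by powers of $\sigma$ are globally generated, so $L_n$ has no $H^1$ on the fibres for $n\geq1$. Thus the $\cB_n$ are free and commute with base change. By fact~\ref{fskl} and Nakayama's lemma, $\cA\to\cB$ is surjective with kernel $g\cA=\cA g$, where $g$ generates the kernel in degree 3. By [ATV1, lemma~8.2], whose proof applies to any $\mathbb N$-graded ring, it is enough that $\cB_C$ be noetherian. By [AZ1, theorem~4.5], this follows from the following ampleness claim. If $\mathcal F$ is a coherent sheaf on $E_C$ and $L'$ is a product of $n\gg0$ pullbacks of $L$ by powers of $\sigma$, then $\mathcal F\otimes L'$ is globally generated and has no $H^1$.

The structure sheaf of a plane cubic has a filtration with factors $\cO_Z(-j)$, where $0\leq j\leq2$ and $Z$ is an integral curve of arithmetic genus at most 1. For $m\geq0$, the degree of $L^{-m-j}\otimes L'$ on $Z$ is at least $n-3m-6$. So for $n>3m+6$, the sheaf $L^{-m}\otimes L'$ has no $H^1$ on any fibre, hence none on $E$ or $E_C$. Now $\mathcal F$ is a quotient of a sum of copies of some $L^{-m}$, and $H^2$ vanishes on $E_C$. This gives the vanishing in the claim. Applied to $\mathcal F\otimes L^{-1}$, it gives global generation by Castelnuovo-Mumford regularity.

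For the second statement, $\cM$ is a quotient of a finite sum of modules $\cA_C(-m)\tw{-j}$. Hence $\cM_n$ is a quotient of a sum of copies of $\cO(n-n_0)$ for some fixed $n_0$. \hfill$\square$

\vspace{2mm}

We define a $2\times2$ matrix algebra $\Lambda$ with idempotents $e_0,e_1$ by
\[ e_i\Lambda e_j=\bigoplus_n H^0(\cA_n\tw{i-j}), \]
where the $n$-th summand has degree $2n+i-j$. It is $\mathbb N$-graded with $\Lambda_0=k\times k$. An $\cA$-module $\cM$ gives a $\Lambda$-module
\[ \Gamma(\cM)=\bigoplus_n\bigoplus_{j=0,1}H^0(\cM_n\tw{-j}), \]
where the $(n,j)$-th summand has degree $2n-j$. Thus $\Gamma(\cA)=e_0\Lambda$ and $\Gamma(\cA\tw1)=e_1\Lambda(1)$. By lemma~\ref{lloc}, $\Gamma$ is exact in large degrees on coherent $\cA_C$-modules.

\begin{prop}\label{preg}
The algebra $\Lambda$ is prime, generated in degree 1 and regular of dimension 4. If $\cM$ is coherent, then every submodule of $\Gamma(\cM)$ agrees in large degrees with $\Gamma(\cN)$ for some submodule $\cN\leq\cM$.
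\end{prop}
\textbf{Proof.} All the $e_i\Lambda e_j$ are non-zero and the $A_\lambda$ are domains, so $\Lambda$ is prime.

Let $\cM$ be a coherent $\cA_C$-module and $K\leq\Gamma(\cM)$. Homogeneous elements of $K$ give maps $\cA_C(-n)\tw j\to\cM$ with $j\in\{0,1\}$. Let $\cN$ be the sum of their images. By lemma~\ref{lloc}, finitely many of them give a surjection $\cG\to\cN$. The image of $\Gamma(\cG)$ lies in $K$ and agrees with $\Gamma(\cN)\supseteq K$ in large degrees. This proves the last assertion. Each graded piece of $K$ is a finite $C$-module, so $K$ is also finitely generated. Hence $\Lambda\otimes C$ is right noetherian. The opposite algebra of $\Lambda$ is obtained by swapping $a,b$ and swapping $e_0,e_1$, so here and below one side suffices.

We now splice (\ref{ekos}) and its twist by $\tw{-1}$ with Euler sequences on $T$, to get complexes
\begin{gather*}
0\to\cA(-3)\to\cA(-3)\tw1^2\to\cA(-2)\tw1^3\to\cA(-1)\tw1^3\to\cA\to0,\\
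0\to\cA(-3)\tw1\to\cA(-2)^3\to\cA(-1)^3\to\cA^2\to\cA\tw1\to0.
\end{gather*}
Place the last terms in cohomological degree 0. The complexes are then quasi-isomorphic to $\cO_T$ and $\cO_T(-1)[1]$ respectively. Their terms are $\Gamma$-acyclic, since $H^1(\cA_n\tw j)=0$ for $j\geq-1$. After applying $\Gamma$, the only cohomology is thus $H^0(\cO_T)$ in the first case and $H^1(\cO_T(-2))$ in the second, both in cohomological degree 0. We obtain resolutions of the two simple modules,
\begin{gather*}
0\to e_0\Lambda(-6)\to e_1\Lambda(-5)^2\to e_1\Lambda(-3)^3\to e_1\Lambda(-1)^3\to e_0\Lambda,\\
0\to e_1\Lambda(-6)\to e_0\Lambda(-5)^3\to e_0\Lambda(-3)^3\to e_0\Lambda(-1)^2\to e_1\Lambda.
\end{gather*}
So $\Lambda$ is generated in degree 1 and has global dimension 4.

The $\Lambda$-duals of these resolutions are obtained from the $\cA$-duals of the two complexes by applying $\cN\mapsto\oplus_n(H^0(\cN_n)\oplus H^0(\cN_n\tw1))$. The terms are again acyclic. Euler sequences split locally, so the $\cA$-duals are quasi-isomorphic to $\cO_T(-2)[-3]$ and $\cO_T(-1)[-4]$. Each $\Lambda$-dual therefore has one-dimensional cohomology, in cohomological degree 4. This is a quotient of $\Lambda e_i(6)$, where $i=0,1$ respectively, so $\Ext^4(\Lambda_0,\Lambda)\simeq\Lambda_0(6)$. \hfill$\square$

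\vspace{2mm}

A section $p$ of $E\to T$ gives a family of point modules $\cC(p)=\oplus_{n\geq0}p^*L_n\tw n$, which is a quotient of $\cB$. Put $\delta_p(n)=\deg(\sigma^np)^*L\geq0$ for $n\in\Z$. Writing $\Delta\varphi(n)=\varphi(n+1)-\varphi(n)$, we have
\[ \Delta\chi(\cC(p)_n)=1+\delta_p(n). \]

\begin{lemma}\label{lheight}
\begin{enumerate}
\item If $\cM$ is a coherent $\cA$-module and $r_n$ is the rank of $\cM_n$, then $\Delta^3\chi(\cM_n)=2r_n-3r_{n+1}+3r_{n+2}$ for $n\gg0$.
\item For any section $p$ we have $\Delta^2\delta_p(n)=2$ for all $n\in\Z$. For the constant section $o=(1:-1:0)$ we have $\delta_o(n)=n^2$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} Tensoring $\cM$ with the left module version of (\ref{ekos}) gives
\[ 0\to\cM_n\tw2\to\cM_{n+1}\tw1^3\to\cM_{n+2}\tw1^3\to\cM_{n+3}\to0. \]
This computes $\Tor^{\cA}(\cM,\cO_T)$, so it is exact for $n\gg0$ by lemma~\ref{lloc}. Taking Euler characteristics gives i). If $\cM=\cC(p)$ and $n\geq0$, then on each fibre the maps are given by $\sigma^np$, $N(\sigma^{n+1}p)$ and $\sigma^{n+2}p$. They have ranks $1,2,1$, so the complex is exact and $\Delta^2\delta_p(n)=2$. Replacing $p$ with $\sigma^{-s}p$ deals with negative $n$. Finally, the relations give $\sigma o=(a:b:c)$, so $\delta_o(0)=0$ and $\delta_o(1)=1$. \hfill$\square$

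\vspace{2mm}

For $s\in\Z$ put $\cC^s=\cC(\sigma^{-s}o)$. The lemma gives
\begin{equation}\label{ecurve}
\chi(\cC^s_n)-\chi(\cC^0_n)=\sum_{i=0}^{n-1}\left((i-s)^2-i^2\right)=-sn^2+(s^2+s)n.
\end{equation}

\section{Proof of main theorem}

We begin with part ii). Adjoin a central variable $w$, which has degree 1 in $\cA[w]$ and so degree 2 in $\Lambda[w]$. Let $P_0$ be the Hilbert polynomial of $\Gamma(\cC^0)$. For a polynomial $\varphi(n)$, write $\hat\varphi(t)=\varphi(\lceil t/2\rceil)$.

\begin{prop}\label{pfam}
Let $\varphi(n)=\alpha n^2+\beta n+\gamma$ with $\alpha,\beta,\gamma\in\Z$. In $\proj\Lambda[w]$ there are flat families of pairwise distinct quotients of $e_0\Lambda[w]$ with Hilbert polynomial $P_0+\hat\varphi$, parametrised by varieties of arbitrarily large dimension.
\end{prop}
\textbf{Proof.} We correct the terms of (\ref{ecurve}) using a surface, a plane curve and some points. For $s\gg0$ put
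\begin{gather*}
m=2(s+\alpha),\qquad m'=\beta-s^2-s-2m+\tfrac12m^2,\\
l=\gamma-2-\tbinom{m-1}{3}+\tbinom{m'-1}{2}.
\end{gather*}
Then $m'\sim s^2$ and $l\sim s^4/2$, so all three integers are positive and $l\to\infty$ with $s$.

Choose distinct points $\mu,\mu',\lambda_1,\ldots,\lambda_l\in T$. Choose $q\in(A_\mu)_m$ and $q'\in(A_{\mu'})_{m'}$ with non-zero images in the corresponding fibres of $\cC^s$. Let $M_j$ be the point module over $A_{\lambda_j}$ of a point $p_j\in E_{\lambda_j}$ not lying on the section $\sigma^{-s}o$. Consider the $\cA[w]$-module
\[ \cQ=\cC^s\oplus\frac{A_\mu[w]}{(w^m-q)A_\mu[w]}\oplus\frac{A_{\mu'}}{q'A_{\mu'}}\oplus M_1\oplus\cdots\oplus M_l, \]
where $w$ acts as zero on all summands but the second. For $n\gg0$, the second and third summands have dimensions
\[ \tfrac12mn^2+(2m-\tfrac12m^2)n+1+\tbinom{m-1}3\quad\mbox{and}\quad m'n+1-\tbinom{m'-1}2 \]
in degree $n$. Adding (\ref{ecurve}) and $l$, we find $\chi(\cQ_n)=\chi(\cC^0_n)+\varphi(n)$. Both $\cQ_n$ and $\cC^0_n$ have rank 1, so $\Gamma(\cQ)$ has Hilbert polynomial $P_0+\hat\varphi$.

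Let each $p_j$ vary in an integral affine curve $X_j\subset E_{\lambda_j}$ missing $\sigma^{-s}o$, and put $\spec C=X_1\times\cdots\times X_l$. Then $\cQ$ becomes a coherent $\cA_C$-module and $\Gamma(\cQ)$ is flat over $C$. The generators of the summands define a map $\cA_C[w]\to\cQ$. We claim that its restriction to $\cG=\oplus_{i=0}^mw^i\cA_C$ is surjective in degrees $n\geq\max(m,m')$.

This can be checked at closed points of $T_C$. Each summand is a quotient of $\cG$, and at any point at most one summand other than $\cC^s$ is non-zero. The generator of that summand is killed by $w^m-q$, by $q'$, or by a linear form vanishing at $p_j$ but not on $\sigma^{-s}o$. This element does not kill the generator of the fibre of $\cC^s$, so it generates that point module from its own degree on. The claim follows.

Hence $e_0\Lambda[w]\otimes C\to\Gamma(\cQ)$ is surjective in large degrees, and we have a flat family of quotients over $\spec C$. By global generation in lemma~\ref{lloc}, a closed member determines the kernel of $\cG\to\cQ$ in large degrees. It therefore determines a tail of the $\cO_T$-torsion of $\cQ$ at $\lambda_j$. This is a tail of $M_j$, which determines $p_j$. The members are thus pairwise distinct. \hfill$\square$

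\vspace{2mm}

Now let $R=\Lambda[z_1,\ldots,z_{d-4}]$ with $\deg z_i=1$. By proposition~\ref{preg}, it is prime, regular of dimension $d$ and generated in degree 1. Put $w=z_1^2$. For each quotient $Q$ in proposition~\ref{pfam} with $\varphi=0$, we view $Q\otimes_{k[w]}k[z_1]$ as a quotient of $e_0R$, and so of $R$, on which the other $z_i$ act as zero. As a $\Lambda[w]$-module it is $Q\oplus Q(-1)$. This gives flat families of distinct quotients with Hilbert polynomial $P(t)=P_0(t)+P_0(t-1)$, so $\Quot(R,P)$ is infinite dimensional. The Hilbert polynomials at the two vertices are also independent of $s$, since $Qe_0$ and $Qe_1$ are the even and odd parts of $Q$. This proves part ii).

\vspace{2mm}

We turn to part i), so let $R$ be prime and regular of dimension $d\leq3$. We verify the criterion in fact~\ref{faz}, and for this we may assume $F$ is free. Let $\mathcal K$ be the set of $K\leq F$ such that $F/K$ is $R_{>0}$-torsionfree with Hilbert polynomial $P$. The first step is a slope estimate in the spirit of [C1].

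\begin{lemma}\label{llow}
There is an integer $t_0$ such that $h_K(t)\geq P_K(t)$ for all $K\in\mathcal K$ and $t\geq t_0$.
\end{lemma}
\textbf{Proof.} For $t\gg0$ we have $F_t=H^0(\pi F(t))$, and then $K_t=H^0(\pi K(t))$ for every $K\in\mathcal K$. By fact~\ref{fcoh} we are done if $d\leq2$. If $d=3$, it suffices to bound those $u\geq0$ for which some $K\in\mathcal K$ has a non-zero map to $R(-u)$.

We use graded Goldie theory [GS], with rank meaning length over the graded quotient ring. Fix a right ideal $U$ of rank 1. Since $R$ is prime, $R$ and $F$ embed in finite sums of shifts $U(i)$, say with $i\leq v$. A submodule of rank $r$ of such a sum projects injectively to $r$ of the summands, and contains a direct sum of $r$ shifts of $U$.

Write $H_M(x)$ for the Hilbert series of $M$, which converges for $0<x<1$. There is a homogeneous non-zero-divisor $f\in R_{>0}$. The module $R/fR$ has no socle by (\ref{etor}), so it is infinite dimensional. Hence $(1-x)H_R$, and with it $(1-x)H_U$, tends to infinity as $x\to1$. The embeddings above show that $H_K/H_U$ tends to the rank of $K$. The series $H_K$ for $K\in\mathcal K$ differ by Laurent polynomials, so all $K$ have the same rank $r$. Fix $K'\in\mathcal K$ and $v'$ with $H_{K'}\geq rx^{v'}H_U$.

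Given a non-zero map $K\to R(-u)$, we bound its kernel and image separately to get $H_K\leq(r-1+x^u)x^{-v}H_U$. Thus
\[ \left((r-1+x^u)x^{-v}-rx^{v'}\right)H_U\geq H_K-H_{K'}. \]
The right hand side is bounded near $x=1$. The first factor on the left vanishes at 1 with derivative $u-r(v+v')$. It follows that $u\leq r(v+v')$. \hfill$\square$

\vspace{2mm}

We finish with a compactness argument, analogous to Maclagan's for monomial ideals [Mac]. Suppose $K^1,K^2,\ldots\in\mathcal K$ have pairwise distinct Hilbert functions. Fix a non-principal ultrafilter, to which ``almost all'' will refer, and let $k'$ be the corresponding ultrapower of $k$. The degreewise ultraproduct $K^\infty$ of the $K^i$ is a submodule of $F\otimes k'$. It has finitely many homogeneous generators, defined over some finitely generated subalgebra $C\subseteq k'$. Let $J\leq F\otimes C$ be the submodule they generate. By generic flatness [ASZ, theorem~0.1], we may invert an element of $C$ and assume $(F\otimes C)/J$ is flat over $C$.

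Since $C$ is finitely presented, the inclusion $C\subseteq k'$ comes from homomorphisms $C\to k$ defined for almost all $i$. Let $J^i\leq F$ be the resulting images of $J$. For almost all $i$ we have $J^i\leq K^i$, and flatness gives $h_{J^i}=h_{K^\infty}$. For each fixed $t$, we also have $h_{K^i}(t)=h_{K^\infty}(t)$ for almost all $i$. Lemma~\ref{llow} now shows that $h_{J^i}(t)\geq P_{K^i}(t)$ for $t\geq t_0$. Hence $K^i/J^i$ is finite dimensional.

A resolution of $(F\otimes C)/J$ by finitely generated free modules specialises to one of $F/J^i$. By (\ref{etor}), the socle of $F/J^i$ therefore vanishes above a degree independent of $i$, and so does $K^i/J^i$. In the finitely many remaining degrees, $K^i$ and $J^i$ agree for almost all $i$. Thus $h_{K^i}=h_{K^\infty}$ for almost all $i$. This contradiction proves theorem~\ref{tmain}.

\section{Undecidability}

In this section we prove theorem~\ref{tund}. The plan is to express squaring by linear equations between Hilbert polynomials, and then to impose all the equations with a single Hilbert scheme.

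Let $S=\Lambda[w,w_1,w_2,w_3]$, with all four variables in degree 2. Fix $\lambda\in T$ and let $k_\lambda=A_\lambda/(A_\lambda)_{>0}$. We use the $S$-modules
\[ G_0=\Gamma(\cA[w]),\qquad G_1=\Gamma(\cB),\qquad G_2=\Gamma(k_\lambda[w,w_1,w_2,w_3]), \]
on which the variables not shown act as zero. For a quotient $Q$ of $G_0$ or $G_1$ put $\psi_Q=P_Q-P_0$, and for a quotient of $G_2$ put $\psi_Q=P_Q$. In each case let $\varphi_Q(n)=\psi_Q(2n)$. We call $Q$ {\em standard} if $\psi_Q=\hat\varphi$ for some $\varphi\in\Z[n]$ of degree at most 2.

\begin{lemma}\label{lsq}
Let $x,y\in\Z$. Consider the equations
\[ \Delta^2\varphi_1=-2x,\qquad\Delta(\varphi_1+\varphi_2)=2y,\qquad\Delta(\varphi_1+\varphi_3)=5x-y, \]
where $\varphi_1,\varphi_2$ come from quotients of $G_1$ and $\varphi_3$ from a quotient of $G_2$. They have a solution if and only if $x\geq0$ and $y=x^2$. In that case they have a solution by standard quotients.
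\end{lemma}
\textbf{Proof.} If $x\geq0$ and $y=x^2$, use $\Gamma(\cC^x)$, $\Gamma(\cC^{-x})$ and $G_2/G_2w^{2x}$. These are standard, and give
\begin{equation}\label{ediff}
\Delta\varphi_1=x^2-2xn,\quad\Delta\varphi_2=x^2+2xn,\quad\Delta\varphi_3=2xn+5x-2x^2.
\end{equation}
Conversely, in any solution each $\Delta\varphi_i$ differs from its value in (\ref{ediff}) by a constant. We claim that these constants are non-negative. The second equation then gives $y\geq x^2$ and the third gives $y\leq x^2$.

Now $\varphi_3$ is the Hilbert polynomial of a subscheme of the commutative $\PP^3$. Its divisorial part has degree $2x$, so $x\geq0$. The rest contributes a polynomial of degree at most 1 which is eventually non-negative. This proves the claim for $\varphi_3$.

By proposition~\ref{preg}, $\varphi_1(n)=\chi(\cQ_n)-\chi(\cC^0_n)$ for $n\gg0$, where $\cQ$ is a quotient of $\cB$. Hence $\Delta^3\chi(\cQ_n)=2$. The rank of $\cQ_n$ is eventually a polynomial in $n$, so it is eventually 1 by lemma~\ref{lheight}i). Modulo $\cO_T$-torsion, the $\cQ_n$ are thus line bundles for $n\gg0$. Multiplication by $\cA_1$ defines maps $p_n:T\to\PP^2$ with $f_i(p_n,p_{n+1})=0$, so $p_n=\sigma^np$ for some section $p$ of $E$. The torsion submodule has a finite filtration by finitely generated modules over fibres of $\cB$, so its Hilbert polynomial has degree at most 1 and slope $v\geq0$. We obtain
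\[ n^2+\Delta\varphi_1(n)=\delta_p(n)+v \]
for $n\gg0$. By lemma~\ref{lheight}ii), both sides are polynomials, so this holds for all $n\in\Z$. Putting $n=x$ gives $\Delta\varphi_1(x)\geq-x^2$, which is the claim for $\varphi_1$. The same argument with $-x$ in place of $x$ applies to $\varphi_2$. \hfill$\square$

\vspace{2mm}

We now prove theorem~\ref{tund}. By the Davis-Putnam-Robinson-Matiyasevich theorem [Mat], $D$ is the set of values of the first unknown in the non-negative integer solutions of some polynomial equation. Products can be expressed by squares. After adding unknowns, we may thus use instead a system of linear equations and conditions ``$x\geq0$, $y=x^2$''. Add an equation setting the first unknown equal to $\nu$.

Represent each integer unknown by $\varphi_Q$, where $Q$ is a quotient of $G_0$ with $\Delta\varphi_Q=0$. By proposition~\ref{pfam}, every integer is represented by a standard quotient. Lemma~\ref{lsq} now turns the system into linear equations over $\Z[\Delta]$ in unknowns $\varphi_{Q_1},\ldots,\varphi_{Q_m}$. Here $Q_i$ is a quotient of a prescribed module $F_i\in\{G_0,G_1,G_2\}$. We impose the same equations on the $\psi_{Q_i}$, reading $\Delta\psi(t)$ as $\psi(t+2)-\psi(t)$. Any solution forces $\nu\in D$, by restriction to even $t$. If $\nu\in D$, there is a solution by standard quotients.

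Next we remove the minus signs. For each $i\leq m$, introduce a quotient $Q_{m+i}$ of $F_{m+i}=G_0$ and require $\psi_{Q_{m+i}}=-\psi_{Q_i}$. By proposition~\ref{pfam}, this can be satisfied whenever $Q_i$ is standard. After substituting for the negative terms and translating $t$, the system takes the form
\begin{equation}\label{esys}
P_{Q_i}+P_{Q_{m+i}}=c_i\quad(1\leq i\leq m),\qquad\sum_{(i,u)\in I_j}P_{Q_i}(t-u)=c'_j(t)\quad(1\leq j\leq l).
\end{equation}
Each $I_j$ is a finite multiset of pairs with $1\leq i\leq2m$ and $0\leq u\leq u_0$, for some fixed $u_0$. The $c_i,c'_j$ are quasi-polynomials, and $\nu$ enters only as a constant added to $c'_1$.

Put $r=2m+l$ and multiply all degrees in $S$ and the $F_i$ by $r$. Let $F$ be the direct sum of
\begin{enumerate}
\item the {\em bottom} modules $(F_i\oplus F_{m+i})(-i)$ for $1\leq i\leq m$,
\item the {\em middle} modules $\oplus_{(i,u)\in I_j}F_i(-m-j-ru)$ for $1\leq j\leq l$,
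\item the {\em top} modules $(F_i\oplus F_{m+i})(-m-l-i-ru_0)$ for $1\leq i\leq m$.
\end{enumerate}
These $r$ modules lie in distinct degree classes modulo $r$. Consider the endomorphisms of $F$ which map one copy of some $F_i$ identically onto a copy of the same $F_i$ placed in higher degree, and kill all the other summands. They span a finite dimensional positively graded Lie algebra $\mathfrak n$. So $F$ is a finitely generated module over the prime regular algebra $R=S\otimes U(\mathfrak n)$.

We prescribe the Hilbert polynomial of a quotient $F/K$ one degree class at a time. In the original gradings, it is to be $c_i$ on the $i$-th bottom and top modules and $c'_j$ on the $j$-th middle module. The result has the form $P+\nu P'$.

A solution of (\ref{esys}) gives such a quotient, by replacing every copy of $F_i$ with $Q_i$. If $\nu\in D$, we can moreover let $Q_{m+1}$ vary in the families of proposition~\ref{pfam}. So $\Quot(F,P+\nu P')$ is infinite dimensional.

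Conversely, suppose $F/K$ has Hilbert polynomial $P+\nu P'$. We work in large degrees. Let $K^-,K^+\leq F_i\oplus F_{m+i}$ be the parts of $K$ in the $i$-th bottom and top modules, and let $K_i,K_{m+i}$ be the two projections of $K^-$. The action of $\mathfrak n$ gives
\[ K^-\leq K_i\oplus K_{m+i}\leq K^+. \]
The outer terms have the same Hilbert polynomial, so equality holds throughout. The maps from the bottom modules now show that the part of $K$ in the $j$-th middle module contains the sum of the corresponding copies of the $K_i$. The maps to the top modules show that it is no larger. Hence the quotients $F_i/K_i$ solve (\ref{esys}) and $\nu\in D$. A non-empty Hilbert scheme has a $k$-point, so theorem~\ref{tund} follows.

\vspace{1cm}
\textbf{\large{References}}

\begin{itemize}
\item[{[ASZ]}] M. Artin, L. Small, J. Zhang, ``Generic flatness for strongly noetherian algebras'', {\em J. Algebra} \textbf{221} (1999) p.579-610
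\item[{[ATV1]}] M. Artin, J. Tate, M. Van den Bergh, ``Some algebras associated to automorphisms of elliptic curves'', {\em The Grothendieck Festschrift, Vol. 1}, Birkh\"auser (1990) p.33-85
\item[{[ATV2]}] M. Artin, J. Tate, M. Van den Bergh, ``Modules over regular algebras of dimension 3'', {\em Invent. Math.} \textbf{106} (1991) p.335-88
\item[{[AV]}] M. Artin, M. Van den Bergh, ``Twisted homogeneous coordinate rings'', {\em J. Algebra} \textbf{133} (1990) p.249-71
\item[{[AZ1]}] M. Artin, J. Zhang, ``Noncommutative projective schemes'', {\em Adv. Math.} \textbf{109} (1994) p.228-87
\item[{[AZ2]}] M. Artin, J. Zhang, ``Abstract Hilbert schemes'', {\em Algebr. Represent. Theory} \textbf{4} (2001) p.305-94
\item[{[C1]}] D. Chan, ``Hilbert schemes for quantum planes are projective'', arXiv:0809.3307
\item[{[C2]}] D. Chan, ``Twisted rings and moduli stacks of `fat' point modules in non-commutative projective geometry'', arXiv:1010.5316
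\item[{[GS]}] K. Goodearl, J. T. Stafford, ``The graded version of Goldie's theorem'', {\em Contemp. Math.} \textbf{259} (2000) p.237-40
\item[{[Mac]}] D. Maclagan, ``Antichains of monomial ideals are finite'', {\em Proc. Amer. Math. Soc.} \textbf{129} (2001) p.1609-15
\item[{[Mat]}] Yu. Matiyasevich, {\em Hilbert's Tenth Problem}, MIT Press (1993)
\item[{[MM]}] H. Minamoto, I. Mori, ``The structure of AS-Gorenstein algebras'', {\em Adv. Math.} \textbf{226} (2011) p.4061-95
\item[{[R]}] E. Rains, ``The birational geometry of noncommutative surfaces'', arXiv:1907.11301
\item[{[RR1]}] M. Reyes, D. Rogalski, ``Graded twisted Calabi-Yau algebras are generalized Artin-Schelter regular'', arXiv:1807.10249
\item[{[RR2]}] M. Reyes, D. Rogalski, ``Growth of graded twisted Calabi-Yau algebras'', arXiv:1808.10538
\item[{[SZ]}] D. Stephenson, J. Zhang, ``Growth of graded noetherian rings'', {\em Proc. Amer. Math. Soc.} \textbf{125} (1997) p.1593-1605
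\item[{[VdB1]}] M. Van den Bergh, ``Existence theorems for dualizing complexes over non-commutative graded and filtered rings'', {\em J. Algebra} \textbf{195} (1997) p.662-79
\item[{[VdB2]}] M. Van den Bergh, ``Three-dimensional flops and noncommutative rings'', {\em Duke Math. J.} \textbf{122} (2004) p.423-55
\end{itemize}

\end{document}
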